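\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\def\CC{{\mathbb{C}}}
\def\PP{{\mathbb{P}}}
\def\K{{\mathscr{K}}}
\def\C{{\mathscr{C}}}
\def\OO{{\mathscr{O}}}
\DeclareMathOperator{\loc}{loc}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\newtheorem{them}{Theorem}[section]
\newtheorem{pro}[them]{Proposition}
\newtheorem{lem}[them]{Lemma}
\newtheorem{cl}[them]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[them]{Definition}

\title[Chains of minimal rational curves]{A short proof of Watanabe's theorem on chains of minimal rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Watanabe's theorem on the number of minimal rational curves needed to join two general points of a Fano $n$-fold of Picard number $1$. We show directly that if these curves have anticanonical degree $p+2>2$, then the chains of two of them starting at a general point sweep out a locus of dimension at least $\min\{n,p+3\}$. The proof does not use varieties of minimal rational tangents, and the family of curves through a general point is allowed to be reducible.
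\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Fano $n$-fold of Picard number $\rho=1$. A {\it minimal rational component} $\K$ is a dominating component of the space of rational curves on $X$ of the least possible anticanonical degree. We write this degree as $p+2$. By Nadel \cite{Na} and Koll\'ar--Miyaoka--Mori \cite{KMM}, two general points of $X$ are joined by a chain of at most $n$ general $\K$-curves. The least number of curves needed is the {\it length} $l_{\K}$. Hwang and Kebekus \cite{HK} studied it through the dimension $d_k$ of the locus swept out by the chains of $k$ curves starting at a general point. Our purpose is to give a short proof of the following theorem of Watanabe \cite[Theorem~1.2]{W1}.

\begin{them}\label{main}
Let $X$ be a Fano $n$-fold of $\rho=1$ with a minimal rational component $\K$ of anticanonical degree $p+2$.
\begin{enumerate}
\item If $p=n-3>0$, then $l_{\K}=2$.
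\item If $(n,p)=(5,1)$, then $l_{\K}=3$.
\end{enumerate}
\end{them}

The proof in \cite{W1} goes through the variety of minimal rational tangents $\C_x\subset\PP(T_xX)$. It bounds the linear span of $\C_x$ by means of the Frobenius bracket, treats linear components by theorems of Hwang \cite{Hw2,Hw3}, computes the joins of the components case by case, and applies the secant inequality of \cite{HK}. In a sequel \cite{W2}, Watanabe obtained a general bound on $l_{\K}$ by counting dimensions. That argument is elementary, but it assumes that the family $\K_x$ of curves through a general point is irreducible, which Theorem~\ref{main} does not.

We deduce both parts of Theorem~\ref{main} from one inequality. Its proof uses only the basic properties of free rational curves and Bend and Break.

\begin{them}[Theorem~\ref{bound}]\label{introbound}
If $p>0$, then $d_2\geq\min\{n,p+3\}$.
\end{them}

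The idea is as follows. To a general $\K$-curve $C$ we attach an irreducible variety $S_C\supset C$ swept out by curves meeting $C$. If $d_2\leq p+2$, then for dimension reasons $S_C$ does not change when $C$ moves with one point fixed. On the other hand, when $d_2<2p+2$, an intersection number on a ruled surface shows that every rational function of $C$ with this property is constant (Proposition~\ref{key}). Hence $S_C$ does not depend on $C$ at all, and so it equals $X$.

For irreducible $\K_x$, Theorem~\ref{introbound} follows from \cite[Proposition~3.1]{W2}, and our dimension count is close to the one made there. The new step is Proposition~\ref{key}, which treats all components of $\K_x$ at once. Its nearest predecessor is Hwang's theorem that linear components of $\C_x$ are disjoint \cite[Proposition~2.2]{Hw3}.

The proof of Theorem~\ref{main} occupies Sections~\ref{s2}--\ref{s4}. Section~\ref{s5} is a supplement on the other result of \cite{W1} about lengths, for manifolds of coindex $3$. There we only shorten Watanabe's argument, and we still rely on the classification theorems he quotes. The ground field is $\CC$.

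\section{Free rational curves and loci of chains}\label{s2}

From now on, $X$ is a Fano manifold of $\rho=1$ and dimension $n\geq3$, and $\K\subset{\rm RatCurves}^n(X)$ is a minimal rational component of anticanonical degree $p+2$. Let $M\subset\K$ be the open set of free curves. We denote its universal family and evaluation map by
\[
\pi:U\rightarrow M,\qquad e:U\rightarrow X.
\]
Thus $\pi$ is smooth and proper with fibers $\PP^1$, and $e$ restricts on $\pi^{-1}([C])$ to the normalization of $C$. We put $T_\pi:=\ker d\pi$. We need the following standard facts.

\begin{pro}[{\cite[II.2, II.3, II.5]{Ko}, \cite[Section~1]{Hw1}}]\label{basic}
\mbox{}
\begin{enumerate}
\item $M$ is smooth, and $e$ is smooth of relative dimension $p$.
\item A general $\K$-curve avoids any given closed subset of $X$ of codimension at least $2$.
\item There is a dense open set $X^0\subset X$ such that all $\K$-curves meeting $X^0$ are free and $e$ is proper over $X^0$.
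\item {\rm (Bend and Break)} For $x\in X^0$ and $y\in X\setminus\{x\}$, only finitely many $\K$-curves contain both $x$ and $y$.
\end{enumerate}
\end{pro}

We shrink $X^0$ whenever convenient. Put $U^0:=e^{-1}(X^0)$, and let
\[
U^0\xrightarrow{\ q\ }X'\xrightarrow{\ \nu\ }X^0
\]
be the Stein factorization of $e$. Then $X'$ is irreducible, $\nu$ is finite and \'etale, and $q$ is smooth and proper with irreducible fibers. For $t\in X'$, let $V_t\subset X$ be the union of the curves parametrized by $\pi(q^{-1}(t))$.

\begin{defi}[\cite{HK,W1}]
For general $x\in X$, let $\loc^1(x)$ be the union of the $\K$-curves through $x$. Let $\loc^{k+1}(x)$ be the closure of the union of the $\K$-curves through general points of the components of $\loc^k(x)$. The largest dimension of a component of $\loc^k(x)$ is denoted by $d_k$. The {\it length} $l_{\K}$ is the least $k$ with $d_k=n$.
\end{defi}

By a {\it chain} we shall mean a point of
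\[
Z:=\{(a,b,b',a')\in U^4 \mid \pi(a)=\pi(b),\ e(b)=e(b'),\ \pi(b')=\pi(a')\}.
\]
It {\it starts} at $x=e(a)$, has {\it node} $y=e(b)=e(b')$, and {\it ends} at $z=e(a')$. Let $Z_x$ be the set of chains starting at $x$, and $Z_{x,z}$ the set of those which also end at $z$. The two projections $Z\rightarrow U\times_MU$, to $(a,b)$ and to $(b',a')$, are composites of base changes of $e$ and $\pi$. So they are smooth of relative dimension $p+1$, and in particular open.

\begin{lem}\label{chains}
Let $x,z\in X^0$.
\begin{enumerate}
\item $\loc^1(x)$ is the union of the $V_t$ with $\nu(t)=x$, and these are irreducible closed sets of dimension $p+1$. In particular, $d_1=p+1$.
\item $Z_x$ has pure dimension $2p+2$, and $\loc^2(x)$ is the closure of the set of end points of its chains. In particular, $d_2\leq 2p+2$.
\item $Z_{x,z}$ is complete.
\end{enumerate}
\end{lem}

\begin{proof}
The space $P_x:=e^{-1}(x)\times_MU$ is a $\PP^1$-bundle over $e^{-1}(x)$. Hence it is complete, with one component of dimension $p+1$ for each $t\in\nu^{-1}(x)$. The map $(a,b)\mapsto e(b)$ sends this component onto $V_t$, and it has finite fibers over $X\setminus\{x\}$ by Bend and Break. This proves (i).

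The map $Z_x\rightarrow P_x$ is smooth of relative dimension $p+1$. So $Z_x$ has pure dimension $2p+2$, and the chains with node in any given dense open subset of $\loc^1(x)$ are dense in $Z_x$. Each $V_t$ contains $x$, so its general point lies in $X^0$, and all $\K$-curves through that point belong to $M$. This proves (ii). Finally, $Z_{x,z}\cong P_x\times_XP_z$, which gives (iii).
\end{proof}

\section{Chains with fixed end points}\label{s3}

When $d_2<2p+2$, a general chain moves in a complete family with both ends fixed. Such a family carries a line bundle of positive degree, by the ruled surface computation which also underlies Bend and Break.

\begin{lem}\label{ruled}
Let $\Gamma$ be a smooth complete irreducible curve, and let $a,b:\Gamma\rightarrow U$ be morphisms with $\pi\circ a=\pi\circ b$. If $e\circ a$ is constant and $e\circ b$ is not, then $\deg b^*T_\pi>0$.
\end{lem}

\begin{proof}
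The maps $a$ and $b$ define distinct sections $A$ and $B$ of the ruled surface $\Gamma\times_MU$. Numerically $B\equiv A+kF$, where $F$ is a fiber. The pull-back of $-K_X$ has degree zero on $A$ and positive degree on $B$ and $F$, so $k>0$. Since $b^*T_\pi$ is the normal bundle of $B$, its degree is $B^2=A\cdot B+k>0$.
\end{proof}

We regard the function fields $\CC(M)$ and $\CC(X')$ as subfields of $\CC(U)$ by means of $\pi$ and $q$.

\begin{pro}\label{key}
If $d_2<2p+2$, then $\CC(M)\cap\CC(X')=\CC$.
\end{pro}

\begin{proof}
Let $f=h\circ\pi=g\circ q$ with $h\in\CC(M)$ and $g\in\CC(X')$. After shrinking $X^0$, we may assume that $g$ is regular on $X'$, so that $f$ is regular on $U^0$. The polar divisor of $f=h\circ\pi$ is a union of fibers of $\pi$. Hence $f$ is regular on the larger open set $U^1:=\pi^{-1}(\pi(U^0))$, that is, along the whole of every curve which meets $X^0$. The form $df$ vanishes on the subbundle $\ker de\subset T_U$ over $U^0$, hence over $U^1$. As $e$ is smooth, we obtain
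\[
df=\theta\circ de\quad\text{for a homomorphism }\theta:e^*T_X|_{U^1}\rightarrow\OO_{U^1}.
\]

\begin{cl}
If $b,b'\in U^0$ and $e(b)=e(b')=y$, then the linear form $\theta_{b'}$ on $T_yX$ vanishes on $de(T_{\pi,b})$.
\end{cl}

By continuity, we may assume that $b$ and $b'$ come from a general chain $(a,b,b',a')$ in some component of $Z$. Since the two projections $Z\rightarrow U\times_MU$ are open, its ends $x$ and $z$ are each general in $X$, and both differ from $y$. Now $Z_x$ has pure dimension $2p+2>d_2$, so $Z_{x,z}$ has positive dimension at our chain. By Lemma~\ref{chains}~(iii), it contains a complete irreducible curve through our chain. Let $\Gamma$ be the normalization of this curve, and regard $a,b,b',a'$ as morphisms $\Gamma\rightarrow U$.

By Bend and Break, only finitely many chains in $Z_{x,z}$ have node $y$. Thus $e\circ b$ is not constant, and $\deg b^*T_\pi>0$ by Lemma~\ref{ruled}. The second curve of every chain in $Z_{x,z}$ passes through $z\in X^0$, so $b'(\Gamma)\subset U^1$. Therefore the composite
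\[
b^*T_\pi\xrightarrow{\ de\ }(e\circ b)^*T_X=(e\circ b')^*T_X\xrightarrow{\ \theta\ }\OO_\Gamma
\]
is defined on all of $\Gamma$. It is zero because its source has positive degree. This proves the claim.

Near a point $y\in X^0$, the local analytic inverses of $\nu$ turn $g$ into holomorphic functions $g_1,\dots,g_r$, where $r=\deg\nu$. Near a point $b'$ of the $i$-th component of $e^{-1}(y)$ we have $f=g_i\circ e$, so $\theta_{b'}=(dg_i)_y$. The claim thus says that every $g_i$ is locally constant along every $\K$-curve. Consequently, each elementary symmetric function $\varphi$ of $g_1,\dots,g_r$ is a rational function on $X$ which is constant on a general $\K$-curve $C$.

We now use $\rho=1$ as in \cite{Na,KMM}. If $\varphi$ were not constant, its divisors of zeros and of poles would be ample. The curve $C$ would meet both, lie in neither, and avoid their intersection by Proposition~\ref{basic}~(ii). Then $\varphi|_C$ would have a zero and a pole, which is absurd. So $g$ satisfies a monic equation with constant coefficients, and $f$ is constant.
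\end{proof}

\section{Lengths in the cases $p=n-3$ and $(n,p)=(5,1)$}\label{s4}

\begin{them}\label{bound}
If $p>0$, then $d_2\geq\min\{n,p+3\}$.
\end{them}

\begin{proof}
We assume that $d_2\leq p+2$ and show that $d_2=n$. For $[C]\in\pi(U^0)$, put $C^0:=\pi^{-1}([C])\cap U^0$ and
\[
S_C:=\overline{\bigcup_{b\in C^0}V_{q(b)}}\ \subset X.
\]
The union is the image of $C^0\times_{X'}U^0\times_MU$. Since $C^0$ is open in $\PP^1$, and $q$ and $\pi$ are smooth with irreducible fibers, $S_C$ is irreducible. The spaces $C^0\times_{X'}U^0\times_MU$ are the fibers of one morphism to $M$. So, by generic flatness, $[C]\mapsto[S_C]$ defines a rational map $s:M\dashrightarrow{\rm Hilb}(X)$.

Fix a general point $t\in X'$ and put $x=\nu(t)$. For every $[C]\in\pi(q^{-1}(t))$, Lemma~\ref{chains}~(ii) gives
\[
V_t\subset S_C\subset\loc^2(x).
\]
Here $\dim V_t=p+1$ and $\dim\loc^2(x)\leq p+2$. So $S_C$ is either $V_t$ or a component of $\loc^2(x)$. Thus $s\circ\pi$ takes only finitely many values on the irreducible variety $q^{-1}(t)$, and it is constant there.

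It follows that $s\circ\pi$ factors rationally through $q$. In other words, the rational functions on the image of $s$ pull back to $\CC(M)\cap\CC(X')$. As $p>0$, we have $d_2\leq p+2<2p+2$, and Proposition~\ref{key} shows that $s$ is constant. Since $C\subset S_C$, the common value of the $S_C$ contains a general $\K$-curve, so it is $X$. Hence $\loc^2(x)=X$.
\end{proof}

\begin{lem}\label{divisor}
If $d_2=n-1$, then $l_{\K}=3$.
\end{lem}

\begin{proof}
Let $D$ be a component of $\loc^2(x)$ of dimension $n-1$, and let $D^0\subset D$ be any dense open subset. A general $\K$-curve meets the ample divisor $D$ and avoids $D\setminus D^0$, so it meets $D^0$. Hence $\loc^3(x)=X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $p=n-3>0$, then $d_1=n-2$ by Lemma~\ref{chains} and $d_2=n$ by Theorem~\ref{bound}. So $l_{\K}=2$. If $(n,p)=(5,1)$, the same two results give $4\leq d_2\leq 2p+2=4$, and $l_{\K}=3$ by Lemma~\ref{divisor}.
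\end{proof}

\section{Lengths in the case of coindex $3$}\label{s5}

Nothing in this section is needed for Theorem~\ref{main}. We derive \cite[Theorem~1.4]{W1} along the lines of Watanabe's proof, but without separating prime Fano manifolds from double covers.

For general $x\in X$, let $\C_x\subset\PP(T_xX)$ be the closure of the image of the map $\tau_x:a\mapsto[de(T_{\pi,a})]$ on $e^{-1}(x)$, and let $S\C_x$ be its secant variety. A $\K$-curve is {\it standard} if $T_X$ pulls back to $\OO(2)\oplus\OO(1)^p\oplus\OO^{n-1-p}$ on its normalization. We quote the following results.
\begin{itemize}
\item[(a)] If $-K_X=(n-2)H$, where $H$ generates ${\rm Pic}(X)$, then $|H|$ is base point free \cite{Mu,Me}.
\item[(b)] The map $\tau_x$ is an immersion at standard curves. If $\C_x$ is smooth and irreducible and $2p>n-3$, then $\C_x$ is non-degenerate \cite[Proposition~1.4, Theorem~2.5]{Hw1}.
\item[(c)] Let $Y\subset\PP^N$ be smooth, irreducible and non-degenerate of dimension $p$, with $SY\neq\PP^N$. Then $2N\geq3p+4$. If $(p,N)=(2,5)$, then $Y$ is the Veronese surface \cite{Za}.
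\item[(d)] If $\C_x\subset\PP(T_xX)$ is the Veronese surface in $\PP^5$ for general $x$, then $X$ is the Lagrangian Grassmannian $LG(3,6)$ \cite{Mo}.
\end{itemize}
We also need an inequality which \cite{HK} states for irreducible $\K_x$. We include a proof in order to cover the reducible case.

\begin{lem}[{cf. \cite[Theorem~3.12]{HK}, \cite{KS}}]\label{secant}
$d_2\geq\dim S\C_x+1$.
\end{lem}

\begin{proof}
Take coordinates on $X$ centered at $x$, and two points $a_0,c_0\in e^{-1}(x)$. Near these points choose a generator $\xi$ of $T_\pi$ and put $v:=de(\xi)$. Near $c_0$, identify $U$ analytically over $X$ with $X\times e^{-1}(x)$. Let $a,c\in e^{-1}(x)$ be near $a_0,c_0$. Follow $\xi$ from $a$ for time $\varepsilon\lambda$ to a point $b$, and then from $b'=(e(b),c)$ for time $\varepsilon\mu$. This gives a chain in $Z_x$ with end point
\[
\varepsilon\bigl(\lambda v(a)+\mu v(c)\bigr)+O(\varepsilon^2).
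\]
For small $\varepsilon\neq0$, its rank as a function of $(a,c,\lambda,\mu)$ is at least that of $\lambda v(a)+\mu v(c)$. For suitable $a_0$ and $c_0$, the latter has generic rank $\dim S\C_x+1$.
\end{proof}

\begin{them}[{\cite[Theorem~1.4]{W1}}]
Assume that $X$ has Fano index $n-2$ and that $n\geq6$. Then $l_{\K}=3$ if $X\cong LG(3,6)$, and $l_{\K}=2$ otherwise.
\end{them}

\begin{proof}
For a $\K$-curve $C$ we have $(n-2)H\cdot C=p+2=d_1+1\leq n+1$. So $H\cdot C=1$ and $p=n-4$. By Theorem~\ref{bound} and Lemma~\ref{divisor}, the length is $2$ if $d_2=n$, and $3$ if $d_2<n$. On $LG(3,6)$ we have $d_2<n$, because two Lagrangian subspaces joined by two lines have non-zero intersection, while two general ones do not.

Conversely, assume that $d_2<n$, so that $S\C_x\neq\PP(T_xX)$ by Lemma~\ref{secant}. By (a), $|H|$ defines a finite morphism $X\rightarrow\PP^N$. It maps each $\K$-curve isomorphically onto a line, and it embeds an analytic neighborhood of the general point $x$. Hence a $\K$-curve $C$ through $x$ is determined by its tangent direction at $x$. Moreover its normal bundle is a subsheaf of $\OO(1)^{N-1}$, so the free curve $C$ is standard. By (b), $\tau_x$ is an embedding, and $\C_x$ is smooth of pure dimension $n-4$.

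Two disjoint components of $\C_x$ would have a join of dimension $2(n-4)+1\geq n-1$, which is impossible. So $\C_x$ is irreducible, and it is non-degenerate by (b). Now (c) gives $2(n-1)\geq3(n-4)+4$. Thus $n=6$ and $\C_x$ is the Veronese surface, and $X\cong LG(3,6)$ by (d).
\end{proof}

\begin{thebibliography}{KMM}

\bibitem[Hw1]{Hw1} J.-M. Hwang, {\it Geometry of minimal rational curves on Fano manifolds}, School on Vanishing Theorems and Effective Results in Algebraic Geometry (Trieste, 2000), ICTP Lect. Notes {\bf 6}, 2001, 335--393.

\bibitem[Hw2]{Hw2} J.-M. Hwang, {\it On the degrees of Fano $4$-folds of Picard number $1$}, J. Reine Angew. Math. {\bf 556} (2003), 225--235.

\bibitem[Hw3]{Hw3} J.-M. Hwang, {\it Deformation of holomorphic maps onto Fano manifolds of second and fourth Betti numbers $1$}, Ann. Inst. Fourier {\bf 57} (2007), 815--823.

\bibitem[HK]{HK} J.-M. Hwang and S. Kebekus, {\it Geometry of chains of minimal rational curves}, J. Reine Angew. Math. {\bf 584} (2005), 173--194.

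\bibitem[KS]{KS} S. Kebekus and L. Sol\'a Conde, {\it Existence of rational curves on algebraic varieties, minimal rational tangents, and applications}, Global Aspects of Complex Geometry, Springer, 2006, 359--416.

\bibitem[Ko]{Ko} J. Koll\'ar, {\it Rational Curves on Algebraic Varieties}, Ergeb. Math. Grenzgeb. (3) {\bf 32}, Springer, 1996.

\bibitem[KMM]{KMM} J. Koll\'ar, Y. Miyaoka and S. Mori, {\it Rational curves on Fano varieties}, Classification of Irregular Varieties (Trento, 1990), Lecture Notes in Math. {\bf 1515}, Springer, 1992, 100--105.

\bibitem[Me]{Me} M. Mella, {\it Existence of good divisors on Mukai varieties}, J. Algebraic Geom. {\bf 8} (1999), 197--206.

\bibitem[Mo]{Mo} N. Mok, {\it Recognizing certain rational homogeneous manifolds of Picard number $1$ from their varieties of minimal rational tangents}, Third International Congress of Chinese Mathematicians, AMS/IP Stud. Adv. Math. {\bf 42}, 2008, 41--61.

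\bibitem[Mu]{Mu} S. Mukai, {\it Biregular classification of Fano $3$-folds and Fano manifolds of coindex $3$}, Proc. Nat. Acad. Sci. U.S.A. {\bf 86} (1989), 3000--3002.

\bibitem[Na]{Na} A. M. Nadel, {\it The boundedness of degree of Fano varieties with Picard number one}, J. Amer. Math. Soc. {\bf 4} (1991), 681--692.

\bibitem[W1]{W1} K. Watanabe, {\it Lengths of chains of minimal rational curves on Fano manifolds}, J. Algebra {\bf 325} (2011), 163--176; arXiv:1010.2002.

\bibitem[W2]{W2} K. Watanabe, {\it A bound of lengths of chains of minimal rational curves on Fano manifolds of Picard number $1$}, arXiv:1010.2005.

\bibitem[Za]{Za} F. L. Zak, {\it Tangents and Secants of Algebraic Varieties}, Transl. Math. Monogr. {\bf 127}, Amer. Math. Soc., 1993.

\end{thebibliography}

\end{document}
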